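\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ddc}{dd^c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eucl}{\omega_{\mathrm{eucl}}}
\newcommand{\hB}{h_{\mathrm B}}

\title[Large entropy and H\"older regularity: a short proof]
{A short proof that large entropy implies H\"older regularity on large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a holomorphic endomorphism of $\PP^k(\C)$ of algebraic degree
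$d\ge2$. Bianchi and He showed that an ergodic measure of entropy larger
than $(k-1)\log d$ has a H\"older continuous super-potential once an open
set of arbitrarily small measure is removed. We give a short proof of
their theorem, based on an integration by parts on Bowen balls. It uses
neither Lyapunov exponents nor inverse branches. The same argument bounds
the Bowen entropy of every pluripolar set by $(k-1)\log d$, with no
expansion assumption.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $F$ is a holomorphic endomorphism of
$\PP^k=\PP^k(\C)$, where $k\ge1$, and $d\ge2$ is its algebraic degree.
The entropy $h_\mu(F)$ of an invariant probability measure $\mu$ is at most
$k\log d$ \cite{Gro03}. The equilibrium measure attains this bound and is
the Monge--Amp\`ere measure of a H\"older continuous potential
\cite{DS10}. Dinh and Nguy\^en \cite{DN14} characterized such measures by
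the H\"older continuity of their super-potentials, in the sense of
\cite{DS09}.

Ergodic measures with $h_\mu(F)>(k-1)\log d$ share several features of the
equilibrium measure. They do not charge proper analytic sets
\cite[Section 1.7]{DS10}, and their Lyapunov exponents are positive
\cite{dT08,Dup12}. Bianchi and He \cite{BH26} recently proved that they
also share its potential-theoretic regularity, outside sets of small
measure. The purpose of this paper is to give an elementary proof of that
result.

\subsection{H\"older regularity on large sets}
Denote by $\omega$ the Fubini--Study form with $\int_{\PP^k}\omega^k=1$, by
$\|\cdot\|_1$ the norm of $L^1(\omega^k)$, and put
$\ddc:=\frac i\pi\partial\bar\partial$. A function $u\not\equiv-\infty$ on
$\PP^k$ is \emph{quasi-plurisubharmonic} if it differs locally from a
plurisubharmonic (psh) function by a smooth one. If in addition
$T_u:=\omega+\ddc u\ge0$, we write $u\in\PSH(\PP^k,\omega)$.

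\begin{theorem}[{Bianchi--He \cite[Theorem 1.1]{BH26}}]\label{thm:main}
For each ergodic $F$-invariant probability measure $\mu$ such that
$h_\mu(F)>(k-1)\log d$, there is an exponent $\beta\in(0,1)$ with the
following property. Given $0<\theta<1$, one can find a compact set
$E_\theta\subset\PP^k$ and a constant $C_\theta<\infty$ such that
$\mu(E_\theta)>1-\theta$, all quasi-plurisubharmonic functions are
integrable with respect to $\eta_\theta:=\one_{E_\theta}\mu$, and
\[
 \int_{\PP^k}|u-v|\,d\eta_\theta
 \le C_\theta\max\{\|u-v\|_1,\|u-v\|_1^\beta\}
 \qquad\text{for all }u,v\in\PSH(\PP^k,\omega).
\]
\end{theorem}

The inequality expresses the H\"older continuity of the super-potential of
$\eta_\theta$; see \cite{DN14}. The exponents given by our proof are
computed in Remark \ref{rem:exponent}. In general one cannot take
$E_\theta=\PP^k$ \cite[Proposition 4.3]{BH26}.

\subsection{Entropy bounds for pluripolar sets}
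Every locally pluripolar subset of $\PP^k$ lies in $\{u=-\infty\}$ for some
$u\in\PSH(\PP^k,\omega)$ \cite[Theorem 7.2]{GZ05}; we simply call such sets
\emph{pluripolar}. By Theorem \ref{thm:main}, they are negligible for
ergodic measures of large entropy. Our method also controls their Bowen
entropy $\hB(F,\cdot)$, whose definition is recalled in Section
\ref{subsec:bowen}.

\begin{theorem}\label{thm:bowen}
Every pluripolar set $P\subset\PP^k$ satisfies $\hB(F,P)\le(k-1)\log d$.
\end{theorem}

In \cite{BH26}, this bound is proved for $k=1$ and, in higher dimension,
for the part of $P$ lying in a forward invariant compact set on which $F$
is uniformly expanding \cite[Theorem 1.4]{BH26}.

\subsection{Proof strategy}
The proof in \cite{BH26}, which is the only earlier one we know, regularizes
the measure along inverse branches of $F^n$. It relies on the positivity of
the Lyapunov exponents \cite{dT08,Dup12} and on tempered estimates for
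inverse branches over the natural extension \cite{BDM08,BD19}. Consecutive
regularizations are then compared on partitions adapted to the branches.

We keep the outer frame of that proof. The Brin--Katok formula reduces the
problem to a non-invariant measure $\eta$ giving mass $O(e^{-sn})$ to Bowen
balls of length $n$, where $s>(k-1)\log d$. This decay beats a
cohomological growth $d^{(k-1)n}$, and a choice of scale yields the
H\"older exponent. The new point is that the bound on Bowen balls is
sufficient by itself (Theorem \ref{thm:criterion}), so that none of the
constructions listed above is needed.

To see why, consider the forms $\omega_n:=\sum_{j<n}(F^j)^*\omega$ from
Gromov's entropy estimate \cite{Gro03}, and let $L$ be the Lipschitz
constant of $F$. The Bowen ball $B_n(x,\delta)$ contains an ordinary ball
$B(x,r)$ with $r$ comparable to $L^{-n}$. The psh function
$\log(|z-x|^2+r^2)$ has Levi form of order $r^{-2}$ on $B(x,r)$, but its
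size is only $O(n)$. For a positive closed $(1,1)$-current $T$ of mass one,
integrating by parts $k-1$ times therefore gives
\[
 r^{2-2k}\int_{B(x,r)}T\wedge\omega^{k-1}
 \le Cn^{2k-2}\int_{B_n(x,\delta)}T\wedge\omega_n^{k-1}.
\]
The loss is polynomial in $n$, whatever the shape of the Bowen ball. By
Fubini's theorem, the $\eta$-integral of the right-hand side is
$O(n^{2k-2}e^{-sn}d^{(k-1)n})$, which is bounded by a positive power of
$r$. When $T=T_u$, Jensen's formula turns this into a rate of convergence
in $L^1(\eta)$ for the averages of $u$ over ordinary balls, and the theorem
follows.

The tools are known. The integration by parts is that of Chern, Levine, and
Nirenberg \cite{CLN69}, carried out with the dynamical cut-off functions of
de Th\'elin, Gauthier, and Vigny \cite{dTGV20}. The resulting inequality is
in the spirit of Demailly's comparison theorems for Lelong numbers
\cite[Chapter III]{Dem12}. Integral estimates for the difference between a
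psh function and its averages are a standard device for H\"older regularity
in the Monge--Amp\`ere equation \cite{GKZ08,DDG14}. In dimension two, the
mass of a current on small balls around typical points of a measure of
large entropy was studied, by means of Lyapunov exponents, in
\cite{dTV15,DR20}.

\subsection*{Organization of the paper}
Section \ref{sec:preliminaries} states the two results quoted in the proof
of Theorem \ref{thm:main}, the formulas of Jensen and of Brin--Katok, and
proves three lemmas on Bowen balls. The regularity criterion is proved in
Section \ref{sec:criterion}. Theorems \ref{thm:main} and \ref{thm:bowen}
are deduced from it in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Potential-theoretic estimates}
In each of the $k+1$ standard affine charts $\C^k\subset\PP^k$ we have
$\omega=\frac12\ddc\log(1+|z|^2)$. We put $\eucl:=\ddc|z|^2$, and $B(x,r)$
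always denotes a Euclidean ball. The Fubini--Study distance is scaled so
that $\dist(x,y)\le|x-y|$ in these charts.

For a positive closed $(1,1)$-current $T$ on $\C^k$, consider the mass
ratio
\[
 \nu(T,x,r):=r^{2-2k}\int_{B(x,r)}T\wedge\eucl^{k-1},
\]
which is a lower semicontinuous function of $(x,r)$. Let
$\varphi\not\equiv-\infty$ be psh on $\C^k$. The measure
$\ddc\varphi\wedge\eucl^{k-1}$ is a constant multiple of $\Delta\varphi$.
Jensen's formula for subharmonic functions on $\R^{2k}$ thus says that, for
every $x$, the mean of $\varphi$ on $\partial B(x,r)$ exceeds $\varphi(x)$
by $c_k\int_0^r\nu(\ddc\varphi,x,t)\,dt/t\in[0,\infty]$, where $c_k>0$
depends only on $k$; see \cite[Chapter III, Section 6]{Dem12}. Let
$\varphi_r(x)$ be the mean of $\varphi$ on the ball $B(x,r)$. It is finite
and continuous in $x$. Since spherical means increase with the radius,
\begin{equation}\label{eq:jensen}
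 0\le\varphi_r(x)-\varphi(x)
 \le c_k\int_0^r\nu(\ddc\varphi,x,t)\,\frac{dt}t
 \qquad\text{for all }x\in\C^k,\ r>0.
\end{equation}

\subsection{Bowen balls and entropy estimates}
For $n\ge1$ and $\delta>0$, the \emph{Bowen ball} $B_n(x,\delta)$ is the
open ball of centre $x$ and radius $\delta$ for the continuous distance
$\max_{0\le j<n}\dist(F^jx,F^jy)$ on $\PP^k$. The \emph{lower local
entropy} of a Borel probability measure $\sigma$ at $x$ is
\[
 \underline h_\sigma(x):=\lim_{\delta\to0}\liminf_{n\to\infty}
 -\frac1n\log\sigma(B_n(x,\delta)).
\]
The Brin--Katok formula \cite{BK83}, valid for continuous maps of compact
metric spaces, asserts that $\underline h_\mu=h_\mu(F)$ holds $\mu$-almost
everywhere if $\mu$ is invariant, ergodic, non-atomic, and of finite
entropy. The following standard lemma makes such information uniform.

\begin{lemma}\label{lem:sets}
Let $\sigma$ be a Borel probability measure on $\PP^k$ and let $s>0$. There
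is an increasing sequence of compact sets $(A_m)_{m\ge1}$ whose union
contains $\{\underline h_\sigma>s\}$ and such that
\[
 \sigma\bigl(A_m\cap B_n(y,1/m)\bigr)\le me^{-sn}
 \qquad\text{for all }y\in\PP^k,\ n\ge1.
\]
\end{lemma}

\begin{proof}
Put $A_m:=\{x:\sigma(B_n(x,2/m))\le me^{-sn}\text{ for all }n\ge1\}$.
These sets increase with $m$. They are closed, because
$x\mapsto\sigma(B_n(x,2/m))$ is lower semicontinuous by Fatou's lemma. If
$\underline h_\sigma(x)>s$, then
$\sup_ne^{sn}\sigma(B_n(x,\delta))<\infty$ for some $\delta>0$, so
$x\in A_m$ for large $m$. Finally, if $B_n(y,1/m)$ contains a point
$x\in A_m$, then it is contained in $B_n(x,2/m)$.
\end{proof}

\subsection{Integration by parts on Bowen balls}
The form $\omega_n:=\sum_{j=0}^{n-1}(F^j)^*\omega$ is smooth, positive, and
closed. As $(F^j)^*\omega$ is cohomologous to $d^j\omega$ and $T_u$ to
$\omega$, we have
\begin{equation}\label{eq:mass}
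 \int_{\PP^k}T_u\wedge\omega_n^{k-1}
 =(1+d+\dots+d^{n-1})^{k-1}\le d^{(k-1)n}
 \qquad\text{for all }u\in\PSH(\PP^k,\omega).
\end{equation}

The next construction is taken from \cite[Lemma 2.1]{dTGV20}. We include
the proof.

\begin{lemma}\label{lem:cutoff}
For each $\delta>0$ there is $C>0$ with the following property. For all
$x\in\PP^k$ and $n\ge1$, there is a smooth function
$\chi\colon\PP^k\to[0,1]$, equal to $1$ on $B_n(x,\delta/2)$ and with
compact support in $B_n(x,\delta)$, such that
$\pm\ddc\chi\le Cn\,\omega_n$.
\end{lemma}

\begin{proof}
Fix a smooth function $\rho\colon\PP^k\times\PP^k\to[0,1]$, equal to $1$ on
$\{\dist\le\delta/2\}$ and with compact support in $\{\dist<\delta\}$. On
$(\PP^k)^n$, set
\[
 \Theta(y_0,\dots,y_{n-1}):=\prod_{j=0}^{n-1}\rho(F^jx,y_j).
\]
Expand the Levi form of $\Theta$ on a tangent vector
$(\xi_0,\dots,\xi_{n-1})$ by the product rule. The undifferentiated factors
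lie in $[0,1]$, so the result is bounded in absolute value by
$C\sum_{i,j}|\xi_i||\xi_j|\le Cn\sum_j|\xi_j|^2$, where $C$ depends only on
$\rho$. The holomorphic map $y\mapsto(y,Fy,\dots,F^{n-1}y)$ pulls the
product K\"ahler form back to $\omega_n$. Hence
$\chi(y):=\Theta(y,Fy,\dots,F^{n-1}y)$ has the required properties.
\end{proof}

We deduce a Chern--Levine--Nirenberg inequality on Bowen balls, whose
constant is polynomial in $n$.

\begin{lemma}\label{lem:cln}
For each $\delta>0$ there is $C>0$ with the following property. Let
$x\in\PP^k$ and $n\ge1$, let $T$ be a positive closed $(1,1)$-current on
$\PP^k$, and let $g$ be a smooth psh function on $B_n(x,\delta)$ with
$|g|\le M$, where $M>0$. Then
\[
 \int_{B_n(x,2^{1-k}\delta)}T\wedge(\ddc g)^{k-1}
 \le(CnM)^{k-1}\int_{B_n(x,\delta)}T\wedge\omega_n^{k-1}.
\]
\end{lemma}

\begin{proof}
For $0\le p\le k-1$, set
\[
 I_p:=\int_{B_n(x,2^{-p}\delta)}T\wedge(\ddc g)^p\wedge\omega_n^{k-1-p}.
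\]
We have to show that $I_{k-1}\le(CnM)^{k-1}I_0$, which is trivial for
$k=1$. Let $1\le p\le k-1$. The current
$S:=T\wedge(\ddc g)^{p-1}\wedge\omega_n^{k-1-p}$ is positive and closed on
$B_n(x,\delta)$, since all its factors other than $T$ are smooth, closed,
positive $(1,1)$-forms. Let $\chi$ be given by Lemma \ref{lem:cutoff} for
the radius $2^{1-p}\delta$. By Stokes' theorem,
\[
 I_p\le\int\chi\,\ddc g\wedge S=\int g\,\ddc\chi\wedge S
 \le CnM\int_{B_n(x,2^{1-p}\delta)}\omega_n\wedge S=CnM\,I_{p-1}.
\]
Combining these $k-1$ inequalities proves the lemma.
\end{proof}

\section{A Bowen ball regularity criterion}\label{sec:criterion}

Let $L$ be the Lipschitz constant of $F$ for the Fubini--Study distance.
From $d^k=\int F^*\omega^k\le L^{2k}$ we get $L\ge\sqrt d>1$. The following
statement replaces \cite[Theorem 3.1]{BH26}. It has no hypothesis on
inverse branches, and $\eta$ need not be invariant.

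\begin{theorem}\label{thm:criterion}
Let $\eta$ be a finite positive Borel measure on $\PP^k$. Assume that, for
some $s>(k-1)\log d$ and $\delta,C_0>0$,
\begin{equation}\label{eq:hypothesis}
 \eta(B_n(y,\delta))\le C_0e^{-sn}
 \qquad\text{for all }y\in\PP^k,\ n\ge1.
\end{equation}
Let $0<\alpha<(s-(k-1)\log d)/\log L$ and $\beta:=\alpha/(\alpha+2k)$. Then
all quasi-plurisubharmonic functions are $\eta$-integrable, and there is
$C>0$ such that
\begin{equation}\label{eq:holder}
 \int_{\PP^k}|u-v|\,d\eta\le C\max\{\|u-v\|_1,\|u-v\|_1^\beta\}
 \qquad\text{for all }u,v\in\PSH(\PP^k,\omega).
\end{equation}
\end{theorem}

\begin{proof}
The closed unit polydiscs of the $k+1$ standard charts cover $\PP^k$, and
it is enough to treat the restriction of $\eta$ to each of them. So we
assume that $\eta$ is supported in the closed unit polydisc $K$ of a chart
$\C^k$. Let $U\subset\C^k$ be the concentric open polydisc of radius $2$.
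Decreasing $\delta$ preserves \eqref{eq:hypothesis}, so we may assume that
$\delta\le1$ and that $B_n(x,\delta)\subset U$ for all $x\in K$ and
$n\ge1$. Set $r_0:=2^{1-k}\delta$. Below, $C$ stands for various constants
which do not depend on $x$, $r$, $n$, $u$, or $v$.

\smallskip
\noindent{\bf Step 1. Comparing Euclidean balls with Bowen balls.}
Let $u\in\PSH(\PP^k,\omega)$ and $0<r\le r_0$. Define the integer $n\ge1$ by
\[
 r_0L^{-n}<r\le r_0L^{1-n}.
\]
Since $\dist(F^jx,F^jy)\le L^j|x-y|$, we have
\begin{equation}\label{eq:inclusion}
 B(x,r)\subset B_n(x,r_0)\qquad\text{for all }x\in\C^k.
\end{equation}
Fix $x\in K$ and put $g(z):=\log(|z-x|^2+r^2)$. With $w:=z-x$, the Levi
form of $g$ at $z$ on a vector $\xi$ is
\[
 \frac{|\xi|^2}{|w|^2+r^2}-\frac{|\langle\xi,w\rangle|^2}{(|w|^2+r^2)^2}
 \ge\frac{r^2|\xi|^2}{(|w|^2+r^2)^2}.
\]
Thus $g$ is smooth and psh on $\C^k$, and $r^{-2}\eucl\le4\,\ddc g$ on
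$B(x,r)$. On $U$ we have $2\log r\le g\le\log(9k+1)$, and hence
$|g|\le Cn$ by the choice of $n$. By \eqref{eq:inclusion} and Lemma
\ref{lem:cln},
\begin{equation}\label{eq:comparison}
 \nu(T_u,x,r)
 \le4^{k-1}\int_{B_n(x,r_0)}T_u\wedge(\ddc g)^{k-1}
 \le Cn^{2k-2}\int_{B_n(x,\delta)}T_u\wedge\omega_n^{k-1}.
\end{equation}

\smallskip
\noindent{\bf Step 2. Averaging over the centres.}
We integrate \eqref{eq:comparison} with respect to $d\eta(x)$. The
conditions $y\in B_n(x,\delta)$ and $x\in B_n(y,\delta)$ are equivalent, so
Fubini's theorem, \eqref{eq:hypothesis}, and \eqref{eq:mass} give
\begin{align*}
 \int\nu(T_u,x,r)\,d\eta(x)
 &\le Cn^{2k-2}\int_{\PP^k}\eta(B_n(y,\delta))\,
 d(T_u\wedge\omega_n^{k-1})(y)\\
 &\le Cn^{2k-2}e^{-sn}d^{(k-1)n}.
\end{align*}
By the choice of $\alpha$, the last expression is at most $CL^{-\alpha n}$.
As $L^{-n}<r/r_0$, we obtain
\begin{equation}\label{eq:average}
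 \int\nu(T_u,x,r)\,d\eta(x)\le Cr^\alpha
 \qquad\text{for all }0<r\le r_0.
\end{equation}

\smallskip
\noindent{\bf Step 3. Integrability and H\"older regularity.}
The function $\varphi:=u+\frac12\log(1+|z|^2)$ is psh on $\C^k$, with
$\ddc\varphi=T_u$. By \eqref{eq:jensen}, Fubini's theorem for non-negative
functions, and \eqref{eq:average},
\begin{equation}\label{eq:rate}
 \int|\varphi_r-\varphi|\,d\eta\le C\int_0^rt^{\alpha-1}\,dt\le Cr^\alpha
 \qquad\text{for all }0<r\le r_0.
\end{equation}
Since $\varphi_r$ is bounded on $K$, it follows that $u\in L^1(\eta)$. Any
quasi-plurisubharmonic function is a positive multiple of an element of
$\PSH(\PP^k,\omega)$, so the first assertion is proved.

Now let also $v\in\PSH(\PP^k,\omega)$, and put
$\psi:=v+\frac12\log(1+|z|^2)$ and $\tau:=\|u-v\|_1$. For $x\in K$ and
$r\le r_0$, the ball $B(x,r)$ lies in $U$, where Lebesgue measure is
comparable to $\omega^k$. As $\varphi-\psi=u-v$, we get
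$|\varphi_r-\psi_r|\le Cr^{-2k}\tau$ on $K$. Applying \eqref{eq:rate} to
$\varphi$ and $\psi$ yields
\begin{equation}\label{eq:two-terms}
 \int|u-v|\,d\eta
 \le\int\bigl(|\varphi-\varphi_r|+|\varphi_r-\psi_r|+|\psi_r-\psi|\bigr)\,d\eta
 \le C\bigl(r^\alpha+r^{-2k}\tau\bigr).
\end{equation}
To obtain \eqref{eq:holder}, take $r=r_0$ if $\tau\ge1$, take
$r=r_0\tau^{1/(\alpha+2k)}$ if $0<\tau<1$, and let $r\to0$ if $\tau=0$.
\end{proof}

\section{Applications of the criterion}\label{sec:applications}

\subsection{Measures of large entropy}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s$ with $(k-1)\log d<s<h_\mu(F)$, and then $\alpha$ and $\beta$ as in
Theorem \ref{thm:criterion}. These choices do not involve $\theta$. The
measure $\mu$ has finite entropy, and it has no atoms because it is ergodic
with positive entropy. By the Brin--Katok formula, $\underline h_\mu>s$
holds $\mu$-almost everywhere. The compact sets given by Lemma
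\ref{lem:sets} for $\sigma=\mu$ therefore satisfy $\mu(A_m)\to1$. Given
$\theta$, choose $m$ with $\mu(A_m)>1-\theta$ and set $E_\theta:=A_m$. Then
$\eta_\theta$ satisfies \eqref{eq:hypothesis} with $\delta=1/m$ and
$C_0=m$, and Theorem \ref{thm:criterion} completes the proof.
\end{proof}

\begin{remark}\label{rem:exponent}
Theorem \ref{thm:main} holds for every exponent
\[
 0<\beta<\frac{h_\mu(F)-(k-1)\log d}{2k\log L-(k-1)\log d}.
\]
To see this, put $\gamma:=s/\log L$. We have $\gamma<2k$, since
$s<k\log d\le2k\log L$. In the proof of Theorem \ref{thm:criterion},
\eqref{eq:hypothesis} and \eqref{eq:inclusion} give
$\eta(B(y,r))\le Cr^\gamma$ for all $y\in\C^k$ and $r\le r_0$. By Fubini's
theorem, $\int|\varphi_r-\psi_r|\,d\eta\le Cr^{\gamma-2k}\tau$. Using this
bound in \eqref{eq:two-terms} gives the exponent
$\alpha/(\alpha+2k-\gamma)$, and it remains to let $\alpha$ and $s$
approach their upper limits.

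The range found in \cite[Remark 4.1]{BH26} has the same form, with
$2k\log L$ replaced by $h_\mu(F)+\log\sup(F^*\omega^k/\omega^k)$. Our range
is larger when $k=1$, where this supremum equals $L^2$. For $k\ge2$ we do
not claim that it always contains the range of \cite{BH26}.
\end{remark}

\subsection{Bowen entropy of pluripolar sets}\label{subsec:bowen}
For $Z\subset\PP^k$ and $\delta>0$, consider the infimum of the numbers
$s>0$ for which $Z$ has finite or countable covers by Bowen balls
$B_{n_i}(x_i,\delta)$ with $\sum_ie^{-sn_i}$ arbitrarily small. Its limit
as $\delta\to0$ is the \emph{Bowen entropy} $\hB(F,Z)$, which is monotone
in $Z$. We use the variational principle of Feng and Huang
\cite[Theorem 1.2]{FH12}, which applies because $F$ has finite topological
entropy. It states that, for every non-empty Borel set $Z$,
\begin{equation}\label{eq:variational}
 \hB(F,Z)=\sup_\sigma\int\underline h_\sigma\,d\sigma,
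\end{equation}
where $\sigma$ ranges over the Borel probability measures supported on
compact subsets of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:bowen}]
By monotonicity, we may assume that $P$ is the Borel set $\{u=-\infty\}$
for some $u\in\PSH(\PP^k,\omega)$. Suppose that $\hB(F,P)>s>(k-1)\log d$.
By \eqref{eq:variational}, there is a probability measure $\sigma$ with
$\sigma(P)=1$ and $\sigma(\{\underline h_\sigma>s\})>0$. One of the sets
$A_m$ of Lemma \ref{lem:sets} then has positive $\sigma$-measure. The
non-zero measure $\eta:=\one_{A_m}\sigma$ satisfies \eqref{eq:hypothesis},
so $u\in L^1(\eta)$ by Theorem \ref{thm:criterion}. This is impossible,
because $u=-\infty$ holds $\eta$-almost everywhere.
\end{proof}

\end{document}
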